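\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PHom}{PHom}
\DeclareMathOperator{\IHom}{IHom}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\rank}{rank}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{{\sf g}}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
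\newcommand{\NP}{{\sf N}}
\newcommand{\dv}{\underline{\dim}\,}
\newcommand{\ep}{\epsilon}
\newcommand{\uca}{\mc U}
\newcommand{\ucaloc}{\mc U^{\mathrm{loc}}}

\begin{document}
\title{Valuative Independence and Duality for Generic Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the generic characters of a Jacobi-finite quiver with potential are valuatively independent when the extended exchange matrix has full rank. The proof compares Chern classes of two vector bundles on a framed moduli space. Suppose that these characters form a basis of the upper cluster algebra with inverted frozen variables, as they do when there is a reddening sequence. Then, for arbitrary frozen vertices, the ordinary upper cluster algebra has a generic basis indexed by the lattice points of an explicit polyhedral cone. Under the same hypothesis we prove Fei's conjectured Fock--Goncharov duality for generic tropical $F$-polynomials. For quivers with a reddening sequence, we also prove his conjecture that generic characters and theta functions have the same Newton polytopes.
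\end{abstract}

\maketitle

\section*{Introduction}

Fei and Weyman \cite{FW} call an ice quiver with potential $(\Delta,W)$ a \emph{lattice model} if its generic characters $C(\g)$, $\g\in\Z^{\Delta_0}$, form a basis of the upper cluster algebra $\ucaloc(\Delta)$ with inverted frozen variables. They show that a subset of this basis spans the ordinary algebra $\uca(\Delta)$, provided that mutations can turn each frozen vertex into a source or a sink \cite[Theorem~7.3]{FW}. That condition fails already for some quivers with three vertices. We remove it whenever the exchange matrix $B(\Delta)$ has full row rank.

The difficulty is that poles of different characters might cancel. For $w\in\R^{\Delta_0}$ and a nonzero Laurent polynomial $z$, let $\nu_w(z)$ be the least value of $w$ on the exponents of $z$. A linearly independent family $(z_i)$ is \emph{valuatively independent} if
\[ \nu_w\Bigl(\sum_i c_iz_i\Bigr)=\min_{c_i\ne0}\nu_w(z_i) \]
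for every $w$ and every nontrivial finite sum. Cheung, Magee, Mandel and Muller proved this property for theta functions, using the positivity of scattering diagrams \cite{CMMM}. Generic characters can have negative coefficients \cite[Example~3.6]{DWZ}, and we use a different method.

\begin{theorem}[Valuative independence]\label{T:intro-val}
Let $(\Delta,W)$ have Jacobi-finite mutable part. Suppose that $dB(\Delta)\ne0$ for every nonzero $d\in\Z_{\ge0}^{\Delta_\mu}$, as is the case when $B(\Delta)$ has full row rank. Then the generic characters are valuatively independent.
\end{theorem}

We show that a generic character is determined by its extremal monomial in any generic direction. Two characters with the same extremal monomial give two vector bundles on a projective variety with the same Chern classes. One of them has a section with a single zero, and this bounds the rank of the other. The idea comes from Mukai's proof of connectedness for moduli of sheaves on K3 surfaces \cite{Mk}; see also \cite{KLS}, and \cite{KW} for a related argument for modules.

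Let $M_\gamma$ be the cokernel of a general projective presentation of weight $\gamma$, and let $\NP(\gamma)$ be the convex hull of the dimension vectors of its quotients. Let $E_\ep$ be the kernel of a general injective presentation of weight $\ep$. We write $\hom(\gamma,\ep)$ for the generic dimension of $\Hom(M_\gamma,E_\ep)$.

\begin{theorem}[Generic duality]\label{T:intro-dual}
Let $(\Delta,W)$ be a lattice model with $B(\Delta)$ of full row rank. Then $\NP(a\gamma)=a\NP(\gamma)$ for all $a\ge1$, and
\[ \max_{M_\gamma\twoheadrightarrow N}\ep\cdot\dv N=\min_{a,b\ge1}\frac{\hom(a\gamma,b\ep)}{ab}=\max_{L\subseteq E_\ep}(-\gamma)\cdot\dv L \]
for all weights $\gamma$ and $\ep$. If the mutable quiver has a reddening sequence, then $C(\g)$ and the theta function $\vartheta_\g$ have the same Newton polytope for every $\g$.
\end{theorem}

The equality of the two outer terms is Fei's form of the Fock--Goncharov duality conjecture for generic bases \cite[Conjecture~6.8]{Ft}. He proved it for mutation-acyclic quivers, and when one of the weights is reachable \cite[Theorem~1.15]{Ft}. The last assertion is the theta function part of \cite[Conjecture~1.14]{Ft}. Duality makes the order of $C(\g)$ along a frozen divisor an explicit concave function of $\g$.

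\begin{theorem}[Polyhedral generic bases]\label{T:intro-boundary}
Let $(\Delta,W)$ be a lattice model with $B(\Delta)$ of full row rank. For a frozen vertex $v$, put $\ep_v=(b_{uv})_{u\in\Delta_\mu}$. Let $\mc C\subseteq\R^{\Delta_0}$ be the rational polyhedral cone defined by
\[ \g(v)+\g|_{\Delta_\mu}\cdot\dv L\ge0\qquad\text{for all frozen $v$ and all submodules }L\subseteq E_{\ep_v}. \]
Then the characters $C(\g)$ with $\g\in\mc C\cap\Z^{\Delta_0}$ form a basis of $\uca(\Delta)$.
\end{theorem}

If the mutable quiver has a reddening sequence, every nondegenerate potential on it is Jacobi-finite (see \cite{DK}), and every extension of full row rank is a lattice model \cite[Theorem~1.2.3]{Qin}. All three theorems then hold in every seed. For comparison, the analogous spanning statement for the common triangular basis is known when each frozen column lies, with the appropriate sign, in the closure of the $g$-vector fan \cite{FL}.

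Fei's conjecture is stated for all nondegenerate Jacobi-finite potentials, and we prove it only for lattice models. We also do not prove his stronger saturation conjecture \cite[Conjecture~7.4]{Fg}, that the minimum in Theorem~\ref{T:intro-dual} is attained at $a=b=1$.

Section~\ref{S:extremal} describes the extremal monomials of generic characters, and Section~\ref{S:val} proves Theorem~\ref{T:intro-val}. Theorem~\ref{T:intro-dual} is deduced in Section~\ref{S:dual} by reduction modulo large primes. Section~\ref{S:boundary} proves Theorem~\ref{T:intro-boundary} and compares $\mc C$ with the $\mu$-supported weights of \cite{FW}.

\paragraph{Conventions.}
We work over $k=\mathbb C$, with row vectors and finite-dimensional right modules. Quivers have no loops or oriented $2$-cycles. The mutable part of every ice quiver with potential is Jacobi-finite, and from Section~\ref{S:dual} on it is also nondegenerate. We write $\hom$ and $\ext^1$ for dimensions, and $\theta(X)$ for $\theta\cdot\dv X$.

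\section{Generic characters and extremal quotients}\label{S:extremal}

\subsection{General presentations}

We follow the sign conventions of \cite{FW}. Let $\Delta_\mu\subseteq\Delta_0$ be the set of mutable vertices and $Q$ the full subquiver on $\Delta_\mu$. The matrix $B(\Delta)$ has entries $b_{uv}=\#(u\to v)-\#(v\to u)$ for $u\in\Delta_\mu$ and $v\in\Delta_0$. Its rows are denoted by $b_u$, and its skew-symmetric mutable part by $B$.

Let $J$ be the Jacobian algebra of $(Q,W|_Q)$. A $J$-module $X$ consists of spaces $X_u$ and maps $X_a:X_u\to X_v$ for the arrows $a:u\to v$. We write $S_u$, $P_u$, $I_u$ for the simple, projective and injective modules at $u$, so that $\Hom_J(P_u,X)=X_u$ and $\Hom_J(X,I_u)=X_u^*$. Put $P(\beta)=\bigoplus_uP_u^{\beta(u)}$ and $I(\beta)=\bigoplus_uI_u^{\beta(u)}$. A projective presentation $P(\beta_1)\to P(\beta_0)$ has weight $\beta_1-\beta_0$. An injective presentation $I(\beta_0)\to I(\beta_1)$ has weight $\beta_0-\beta_1$. For $\gamma,\ep\in\Z^{\Delta_\mu}$, set
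\[ \PHom(\gamma)=\Hom_J\bigl(P([\gamma]_+),P([-\gamma]_+)\bigr),\qquad \IHom(\ep)=\Hom_J\bigl(I([\ep]_+),I([-\ep]_+)\bigr). \]

Let $\Gr^d(M)$ be the projective variety of quotients of $M$ with dimension vector $d$. The condition $\Gr^d(\Coker f)\ne\varnothing$ is closed in $f$. On a dense open subset of $\PHom(\gamma)$, the set of such $d$ and the Euler characteristics $\chi(\Gr^d(\Coker f))$ are constant. We write $M_\gamma$ for the cokernel of a general $f$, and dually $E_\ep$ for the kernel of a general element of $\IHom(\ep)$.

For $\g\in\Z^{\Delta_0}$ with $\gamma=\g|_{\Delta_\mu}$, the generic character \cite{GLS,P} is
\[ C(\g)=\x^\g\check F_\gamma(\y),\qquad \check F_\gamma(\y)=\sum_d\chi\bigl(\Gr^d(M_\gamma)\bigr)\y^d,\qquad y_u=\x^{-b_u}. \]
This is the localized character $C_W^{\mathrm{loc}}(\g)$ of \cite[Corollary~1.7]{FW}. The term indexed by $d$ has exponent $\g-dB(\Delta)$.

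\subsection{Extremal quotients}

Call $\theta\in\R^{\Delta_\mu}$ \emph{generic} if $\theta\cdot d\ne0$ for every nonzero $d\in\Z_{\ge0}^{\Delta_\mu}$. For such $\theta$, define
\begin{align*}
 \mc T&=\{X\mid\theta(Y)>0\text{ for every nonzero quotient $Y$ of }X\},\\
 \mc F&=\{X\mid\theta(Y)<0\text{ for every nonzero submodule $Y$ of }X\}.
\end{align*}
Considering images gives $\Hom_J(\mc T,\mc F)=0$. The next lemma is well known \cite{BKT,Fc}.

\begin{lemma}\label{L:extremal}
Let $\theta$ be generic. Every module $M$ has a unique quotient $N=M/L$ on which $\theta$ is minimal. It satisfies $L\in\mc T$ and $N\in\mc F$.
\end{lemma}

\begin{proof}
Let $N=M/L$ minimize $\theta$. Comparing $N$ with $N/Y$ for $Y\subseteq N$, and with $M/L'$ for $L'\subseteq L$, gives $N\in\mc F$ and $L\in\mc T$. If $M/L_1$ is another minimizer, the maps $L\to M/L_1$ and $L_1\to M/L$ vanish. Hence $L=L_1$.
\end{proof}

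We call $N$ the \emph{$\theta$-extremal quotient}, and write $n_\theta(\gamma)$ for its dimension vector when $M=M_\gamma$. The corresponding Grassmannian is one point, so $\y^{n_\theta(\gamma)}$ has coefficient $1$ in $\check F_\gamma$. Every vertex of $\NP(\gamma)$ arises from a generic $\theta$. Thus $\NP(\gamma)$ is the Newton polytope of $\check F_\gamma$.

The following dimension count is modeled on Schofield's \cite{S}. Let $\Rep_n(J)$ be the variety of modules of dimension vector $n$, with its base-change group $\GL_n=\prod_u\GL_{n(u)}$.

\begin{lemma}\label{L:dimension}
Let $f\in\PHom(\gamma)$ be general. If an irreducible component $Z$ of $\Rep_n(J)$ contains a quotient of $\Coker f$, then
\[ \dim Z\ge\dim\GL_n+\gamma\cdot n. \]
\end{lemma}

\begin{proof}
Put $\beta_1=[\gamma]_+$ and $\beta_0=[-\gamma]_+$. Consider the variety of triples $(X,\pi,f)$, where $X\in Z$, the map $\pi:P(\beta_0)\to X$ is surjective, and $\pi f=0$. For fixed $X$, the map $\pi$ varies in an open subset of a vector space of dimension $\beta_0\cdot n$. For fixed $\pi$, the equation $\pi f=0$ has codimension $\beta_1\cdot n$, because $P(\beta_1)$ is projective. The variety therefore has dimension at most $\dim Z-\gamma\cdot n+\dim\PHom(\gamma)$.

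The group $\GL_n$ acts freely on the fibers of the projection to $\PHom(\gamma)$. If the asserted inequality fails, this projection is not dominant. Since $n\le\dv P(\beta_0)$, only finitely many pairs $(n,Z)$ occur, and a general $f$ avoids all these images.
\end{proof}

\section{Valuative independence}\label{S:val}

\subsection{A three-term complex}

The potential enters through the following standard self-dual complex.

\begin{lemma}\label{L:standard}
For every module $L$ there is a complex $K^0\to K^1\to K^2\to K^3$ of injective modules such that, for every module $X$, the cohomology groups of $\Hom_J(X,K^\bullet)$ are
\[ \Hom_J(X,L),\qquad\Ext^1_J(X,L),\qquad\Ext^1_J(L,X)^*,\qquad\Hom_J(L,X)^*. \]
The Euler characteristic of $\Hom_J(X,K^\bullet)$ is $(\dv L)B\cdot\dv X$.
\end{lemma}

\begin{proof}
Consider the sequence
\[ \bigoplus_u\Hom(X_u,L_u)\xrightarrow{d^0}\bigoplus_{a:u\to v}\Hom(X_u,L_v)\xrightarrow{d^1}\bigoplus_{a:u\to v}\Hom(X_v,L_u)\xrightarrow{d^2}\bigoplus_u\Hom(X_u,L_u), \]
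where
\[ d^0(t)_a=L_at_u-t_vX_a,\qquad d^2(\eta)_u=\sum_{a:u\to v}\eta_aX_a-\sum_{a:v\to u}L_a\eta_a. \]
To define $d^1(\xi)$, let each arrow $a$ act on $L\oplus X$ by $\left(\begin{smallmatrix}L_a&\xi_a\\0&X_a\end{smallmatrix}\right)$. This representation is nilpotent, and $d^1(\xi)_a$ is the off-diagonal block of the action of $\partial_aW$. Thus $d^1(\xi)=0$ exactly when the representation is a $J$-module. Hence $d^1d^0=0$, and the first two cohomology groups are as stated. The identity $\sum_a[a,\partial_aW]=0$ gives $d^2d^1=0$.

Under the trace pairing, the transpose of this complex is the complex with $X$ and $L$ interchanged. This is immediate for $d^0$ and $d^2$. For $d^1$, note that $\sum_a\operatorname{tr}(d^1(\xi)_a\xi'_a)$ is the term of $\operatorname{tr}W$ bilinear in $\xi$ and $\xi'$, when the arrows have upper block $\xi$ and lower block $\xi'$. This gives the last two cohomology groups. The Euler characteristic is read off from the four terms.

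The complex is functorial in $X$, and each term is represented by an injective module. Yoneda's lemma gives $K^\bullet$.
\end{proof}

Fix a generic $\theta$, with its classes $\mc T$ and $\mc F$.

\begin{lemma}\label{L:three-term}
Let $M$ be the cokernel of a presentation of weight $\gamma$, let $N$ be its $\theta$-extremal quotient, and put $m=\gamma-(\dv N)B$. There is a complex
\[ I(\beta_0)\longrightarrow I(\beta_1)\longrightarrow I(\beta_2) \]
with the following properties:
\begin{enumerate}
\item the kernel of the first map is $N$;
\item $\Hom_J(X,I(\beta_1))\to\Hom_J(X,I(\beta_2))$ is surjective for every $X\in\mc F$;
\item $-\beta_0+\beta_1-\beta_2=m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The given presentation shows that $\hom(M,S_u)-\ext^1(M,S_u)\ge-\gamma(u)$. Put $\ep=(\dv M)B-\gamma$. The Euler characteristic in Lemma~\ref{L:standard}, for the module $M$ and $X=S_u$, gives
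\[ \hom(S_u,M)-\ext^1(S_u,M)\ge\ep(u). \]
The left side is the $u$-coordinate of the weight of a minimal injective presentation of $M$. Adding summands to its second term, we obtain an injective presentation $I^0\to I^1$ of weight $\ep$ with kernel $M$.

Write $N=M/L$, and let $K^\bullet$ be the complex of Lemma~\ref{L:standard} for $L$. Taking $X=J$ gives $H^0(K^\bullet)=L$ and $H^1(K^\bullet)=0$. Since $I^0$ and $I^1$ are injective, the inclusion $L\subseteq M$ extends to a chain map $K^\bullet\to I^\bullet$. Its cone $D^\bullet$ lies in degrees $-1,0,1,2$, and the long exact sequence gives $H^{-1}(D^\bullet)=0$ and $H^0(D^\bullet)=N$. The injection $D^{-1}\to D^0$ splits. Removing this contractible summand leaves a three-term complex satisfying (1).

For every $X$, we have
\[ H^2\Hom_J(X,D^\bullet)=H^3\Hom_J(X,K^\bullet)=\Hom_J(L,X)^*. \]
This vanishes for $X\in\mc F$ because $L\in\mc T$, which proves (2). The Euler characteristic of $\Hom_J(X,D^\bullet)$ is $(\ep-(\dv L)B)\cdot\dv X=-m\cdot\dv X$. Taking $X$ simple proves (3).
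\end{proof}

\subsection{Framed moduli and Chern classes}

\begin{theorem}[Extremal exponents]\label{T:injective}
For every Jacobi-finite quiver with potential and every generic $\theta$, the map $\gamma\mapsto\gamma-n_\theta(\gamma)B$ is injective.
\end{theorem}

\begin{proof}
Suppose that $\gamma_1$ and $\gamma_2$ have the same image $m$. For $j=1,2$, let $N_j$ be the $\theta$-extremal quotient of $M_{\gamma_j}$, and let $n_j$ be its dimension vector. Let
\[ D_j^0\xrightarrow{\ d_j\ }D_j^1\longrightarrow D_j^2 \]
be the complex of Lemma~\ref{L:three-term}. It suffices to prove $n_1=n_2$. Fix a dimension vector $r\ge n_1,n_2$ and a $\Delta_\mu$-graded vector space $V$ of dimension $r$. We will show that
\begin{equation}\label{eq:rank-inequality} r\cdot n_2\ge r\cdot n_1. \end{equation}
We may assume $n_1\ne0$. We write $\Hom_0$ for graded linear maps.

\emph{The moduli space.} Consider pairs $(X,\varphi)$ with $X\in\Rep_{n_1}(J)$ and $\varphi\in\Hom_0(V,X)$. Let $\langle\varphi\rangle$ be the submodule generated by the image of $\varphi$. Call the pair \emph{stable} if
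\[ X\in\mc F\qquad\text{and}\qquad X/\langle\varphi\rangle\in\mc T. \]
Adjoin to $Q$ a source $\infty$ with $r(u)$ arrows to each $u$, and impose no new relations. The resulting algebra is finite-dimensional, and a pair is a module over it of dimension one at $\infty$.

Choose an integral vector $\theta'$ with the same signs as $\theta$ on all $0\le d\le n_1$, and put $\theta'(\infty)=-\theta'\cdot n_1$. A submodule of the pair either is a submodule of $X$, or contains the line at $\infty$ and corresponds to a quotient of $X/\langle\varphi\rangle$. Hence $\theta'$ vanishes on no proper nonzero submodule, and it is negative on all of them exactly when the pair is stable. Thus our stability is King's stability, and it coincides with semistability. By \cite[Propositions~4.3 and~5.3]{Ki}, the stable pairs have a projective fine moduli space $\mc N$. It is the quotient of an open subset of $\Rep_{n_1}(J)\times\Hom_0(V,k^{n_1})$ by the free action of $\GL_{n_1}$. Let $(\mc X,\varphi)$ be the universal pair.

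\emph{Two vector bundles.} Every fiber of $\mc X$ lies in $\mc F$. By Lemma~\ref{L:three-term}(2),
\[ \mc K_j=\Ker\bigl(\Hom_J(\mc X,D_j^1)\to\Hom_J(\mc X,D_j^2)\bigr) \]
is a vector bundle on $\mc N$. Choose a graded linear retraction $p_j:D_j^0\to N_j$, and define
\[ \alpha_j:\Hom_J(\mc X,D_j^0)\longrightarrow\mc K_j\oplus\bigl(\Hom_0(V,N_j)\otimes\mc O_{\mc N}\bigr),\qquad\psi\longmapsto(d_j\psi,\ p_j\psi\varphi). \]
This map is injective on every fiber. Indeed, $d_j\psi=0$ says that $\psi$ maps $X$ to $N_j$. If also $\psi\varphi=0$, then $\psi$ factors through $X/\langle\varphi\rangle\in\mc T$, so $\psi=0$ because $N_j\in\mc F$. Therefore $\mc V_j=\Coker\alpha_j$ is a vector bundle. Lemma~\ref{L:three-term}(3) gives its rank and total Chern class:
\begin{equation}\label{eq:chern} \rank\mc V_j=r\cdot n_j+m\cdot n_1,\qquad c(\mc V_j)=\prod_uc(\mc X_u^*)^{m(u)}. \end{equation}
In particular, $c(\mc V_1)=c(\mc V_2)$.

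\emph{A section with one zero.} Choose a surjection $h\in\Hom_0(V,N_1)$. The pair $(N_1,h)$ is stable and defines a point $o\in\mc N$. Let $s$ be the section of $\mc V_1$ induced by $(0,h)$. It vanishes at $(X,\varphi)$ exactly when there is a homomorphism $\psi:X\to N_1$ with $\psi\varphi=h$. Such a map is surjective, hence an isomorphism. Thus $o$ is the only zero of $s$.

Put $\rho=\rank\mc V_1$. Let $Z$ be a component of $\Rep_{n_1}(J)$ containing $N_1$. The stable pairs with $X\in Z$ form an irreducible closed subvariety $Y\subseteq\mc N$ through $o$. Skew-symmetry of $B$ gives $\gamma_1\cdot n_1=m\cdot n_1$, so Lemma~\ref{L:dimension} yields
\[ \dim Y=\dim Z+r\cdot n_1-\dim\GL_{n_1}\ge\rho. \]
The point $o$ is cut out of $Y$ locally by $\rho$ equations, so $\dim Y=\rho$. The degree of $c_\rho(\mc V_1)\cap[Y]$ is then the multiplicity of the isolated zero $o$, which is positive \cite[Propositions~7.1 and~14.1]{Fu}. Hence $c_\rho(\mc V_2)\ne0$, and $\rank\mc V_2\ge\rho$. By~\eqref{eq:chern}, this is~\eqref{eq:rank-inequality}.

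Interchanging the indices gives $r\cdot n_1=r\cdot n_2$ for all $r\ge n_1,n_2$. Hence $n_1=n_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:intro-val}]
First suppose that the coordinates of $w$ are linearly independent over $\mathbb Q$. By the hypothesis on $B(\Delta)$, the vector $\theta=-wB(\Delta)^T$ is generic. The term of $C(\g)$ indexed by $d$ has $w$-value $w\cdot\g+\theta\cdot d$. By Lemma~\ref{L:extremal}, the unique term of least value has coefficient $1$ and exponent
\[ \g-n_\theta(\gamma)B(\Delta),\qquad\gamma=\g|_{\Delta_\mu}. \]
By Theorem~\ref{T:injective}, the mutable part of this exponent determines $\gamma$. The full exponent therefore determines $\g$. So the numbers $\nu_w(C(\g))$ are pairwise distinct. This proves linear independence, and the required formula for such $w$. For a fixed nontrivial sum, both sides of the formula are continuous in $w$, so it holds for all $w$.
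\end{proof}

\section{Homogeneity and duality}\label{S:dual}

From now on $B(\Delta)$ has full row rank.

\subsection{Pointed elements}

Let $z=\x^\g\sum_dc_d\y^d$ be a finite sum over $d\in\Z^{\Delta_\mu}$, and put $\gamma=\g|_{\Delta_\mu}$. For $u\in\Delta_\mu$ and $d$ with $d(u)=0$, set
\[ z_{u,d}(t)=\sum_{i\in\Z}c_{d+ie_u}t^i,\qquad j_{u,d}=[(dB-\gamma)(u)]_+. \]

\begin{lemma}\label{L:criterion}
The element $z$ lies in $\ucaloc(\Delta)$ if and only if $(1+t)^{j_{u,d}}$ divides $z_{u,d}(t)$ for all $u$ and $d$. Moreover, $\ucaloc(\Delta)$ is spanned by its elements of this form.
\end{lemma}

\begin{proof}
By \cite[Corollary~1.9]{BFZ}, a Laurent polynomial lies in $\ucaloc(\Delta)$ exactly when it remains Laurent after each single mutation. The exchange polynomial at $u$ is $1+y_u$ times a monomial. So the condition at $u$ says that the coefficient of $x_u^{-j}$ is divisible by $(1+y_u)^j$ for every $j>0$. This can be tested separately on the terms with exponents in each coset of $\Z b_u$, which proves the last assertion. By the rank assumption, the parts of $z$ on these cosets are the elements $\x^\g\y^dz_{u,d}(y_u)$. Their $x_u$-exponents are $(\gamma-dB)(u)$.
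\end{proof}

These conditions involve only $B$ and $\gamma$, and $C(\g-dB(\Delta))=\x^\g\y^d\check F_{\gamma-dB}(\y)$. Hence, among extensions of full row rank, being a lattice model depends only on the mutable part $(Q,W|_Q)$. When it holds, we call the mutable part a \emph{lattice QP}.

An element is \emph{pointed at $\g$} if it equals $\x^\g F(\y)$ for a polynomial $F$ with constant term $1$.

\begin{lemma}\label{L:minimal}
Let $(z_\g)_{\g\in\Z^{\Delta_0}}$ be a valuatively independent basis of $\ucaloc(\Delta)$, with $z_\g$ pointed at $\g$. If $z\in\ucaloc(\Delta)$ is pointed at $\g$, then $\Newt(z_\g)\subseteq\Newt(z)$.
\end{lemma}

\begin{proof}
Choose $w$ with $\mathbb Q$-independent coordinates and $\nu_w(y_u)>0$ for every $u$. The numbers $\nu_w(z_{\g'})=w\cdot\g'$ are distinct, and $\nu_w(z)=w\cdot\g$. Hence $z_\g$ occurs in the expansion of $z$. Valuative independence gives $\nu_{w'}(z)\le\nu_{w'}(z_\g)$ for every $w'$, which is the required inclusion.
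\end{proof}

\subsection{Homogeneity of generic Newton polytopes}

The proof below uses the Frobenius splitting of upper cluster algebras found by Benito, Muller, Rajchgot and Smith \cite{BMRS}.

\begin{theorem}\label{T:homogeneous}
For a lattice QP, we have $\NP(a\gamma)=a\NP(\gamma)$ for all $\gamma$ and all $a\ge1$.
\end{theorem}

\begin{proof}
A general element of a possibly nonreduced presentation space has the general cokernel of its weight \cite{DF}. Having a quotient of a given dimension vector is a closed condition. So every quotient dimension vector of $M_{\gamma+\gamma'}$ occurs for $M_\gamma\oplus M_{\gamma'}$, and
\begin{equation}\label{eq:subadditive} \NP(\gamma+\gamma')\subseteq\NP(\gamma)+\NP(\gamma'). \end{equation}
In particular, $\NP(a\gamma)\subseteq a\NP(\gamma)$.

Let $\Sigma$ be the finite set of lattice points $d$ such that $ad\in\NP(a\gamma)$ for every $a\ge1$. Suppose that a lattice point $d\in\NP(\gamma)$ is not in $\Sigma$. Then some linear form is strictly larger at $a_0d$ than on $\NP(a_0\gamma)$, for some $a_0$. Dividing $a$ by $a_0$ with remainder and using~\eqref{eq:subadditive}, we get $ad\notin\NP(a\gamma)$ for all large $a$. Consequently, for every large prime $p$, the integers
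\[ c_d^{(p)}=\chi\bigl(\Gr^{pd}(M_{p\gamma})\bigr) \]
vanish for $d\notin\Sigma$.

Choose $\g$ with mutable part $\gamma$, and consider $z=\x^\g\sum_{d\in\Sigma}c_d\y^d$ with unknown coefficients. The equation $c_0=1$ and the divisibility conditions of Lemma~\ref{L:criterion} form a finite linear system with integer coefficients. We claim that $(c_d^{(p)})$ solves it modulo $p$.

Define $\phi(\sum_ih_it^i)=\sum_ih_{pi}t^i$. Since $C(p\g)\in\ucaloc(\Delta)$, Lemma~\ref{L:criterion} gives
\[ C(p\g)_{u,pd}(t)=(1+t)^{pj_{u,d}}h(t)\qquad\text{for some }h\in\Z[t]. \]
Modulo $p$, the first factor is $(1+t^p)^{j_{u,d}}$. Applying $\phi$ therefore gives
\[ \sum_ic_{d+ie_u}^{(p)}t^i\equiv(1+t)^{j_{u,d}}\phi(h)\pmod p. \]
Also $c_0^{(p)}=1$. This proves the claim.

An integral linear system that is solvable modulo infinitely many primes is solvable over $\mathbb Q$. We obtain $z\in\ucaloc(\Delta)$ pointed at $\g$, with $\y$-exponents in $\Sigma$. By Theorem~\ref{T:intro-val} and Lemma~\ref{L:minimal}, the polytope $\NP(\gamma)$ lies in the convex hull of $\Sigma$. Hence $a\NP(\gamma)\subseteq\NP(a\gamma)$.
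\end{proof}

\subsection{The duality pairing}

The tropical $F$-polynomials of a module $M$ are
\[ f_M(\delta)=\max_{L\subseteq M}\delta(L),\qquad\check f_M(\ep)=\max_{M\twoheadrightarrow N}\ep(N). \]
We abbreviate $\check f_\gamma=\check f_{M_\gamma}$ and $f_\ep=f_{E_\ep}$. The dimension of $\Hom_J(\Coker f,\Ker f')$ is upper semicontinuous on $\PHom(\gamma)\times\IHom(\ep)$, and $\hom(\gamma,\ep)$ is its minimum. With one argument fixed, we define $\hom(M,\ep)$ and $\hom(\gamma,M)$ in the same way.

\begin{theorem}[{\cite[Theorem~1.3]{Ft}}]\label{T:Fei}
Let $M$ be a module over a finite-dimensional basic algebra. For all $a,b\ge1$,
\[ \hom(M,b\ep)\ge b\check f_M(\ep),\qquad\hom(a\gamma,M)\ge af_M(-\gamma), \]
with equality when $a$ and $b$ are sufficiently divisible.
\end{theorem}

\begin{theorem}\label{T:duality}
For a lattice QP and all $\gamma,\ep\in\Z^{\Delta_\mu}$,
\[ \check f_\gamma(\ep)=\min_{a,b\ge1}\frac{\hom(a\gamma,b\ep)}{ab}=f_\ep(-\gamma). \]
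\end{theorem}

\begin{proof}
Theorems~\ref{T:Fei} and~\ref{T:homogeneous} give
\[ \hom(a\gamma,b\ep)\ge b\check f_{a\gamma}(\ep)=ab\check f_\gamma(\ep). \]
Fix one general $M_\gamma$. For sufficiently divisible $b$, we have $\hom(\gamma,b\ep)\le\hom(M_\gamma,b\ep)=b\check f_\gamma(\ep)$. This proves the first equality.

The opposite of a lattice QP is a lattice QP by \cite[Lemma~1.9]{FW}. Over the opposite algebra, the dual of $E_\ep$ is a general cokernel of weight $-\ep$, and the dual of $M_\gamma$ is a general kernel of weight $-\gamma$. The first equality for the opposite QP is therefore the second equality.
\end{proof}

\subsection{Theta functions}

Suppose that $Q$ has a reddening sequence. The theta functions $\vartheta_\g$, $\g\in\Z^{\Delta_0}$, then form a basis of $\ucaloc(\Delta)$ \cite[Proposition~0.14]{GHKK}; see also \cite{Qin}. We index them so that $\vartheta_\g$ is pointed at $\g$. They are valuatively independent by \cite[Theorem~1.1]{CMMM}.

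\begin{theorem}\label{T:theta}
If $Q$ has a reddening sequence, then $\Newt(C(\g))=\Newt(\vartheta_\g)$ for every $\g$.
\end{theorem}

\begin{proof}
The generic characters form a basis by \cite[Theorem~1.2.3]{Qin}, and they are valuatively independent by Theorem~\ref{T:intro-val}. Apply Lemma~\ref{L:minimal} to each of the two bases.
\end{proof}

Theorems~\ref{T:homogeneous}, \ref{T:duality} and~\ref{T:theta} together prove Theorem~\ref{T:intro-dual}.

\section{Polyhedral bases for arbitrary frozen vertices}\label{S:boundary}

Let $(\Delta,W)$ be a lattice model with $B(\Delta)$ of full row rank. As before, $\gamma=\g|_{\Delta_\mu}$.

\subsection{Orders along the boundary}

\begin{theorem}\label{T:orders}
Let $w\in\Z^{\Delta_0}$ and $\ep=wB(\Delta)^T$. Then
\begin{equation}\label{eq:order} \nu_w(C(\g))=w\cdot\g-\check f_\gamma(\ep)=\min_{L\subseteq E_\ep}\bigl(w\cdot\g+\gamma\cdot\dv L\bigr). \end{equation}
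For $w_1,\dots,w_s\in\Z^{\Delta_0}$ and $a_1,\dots,a_s\in\Z$, the space
\[ \{z\in\ucaloc(\Delta)\mid\nu_{w_i}(z)\ge a_i\text{ for every }i\} \]
has a basis consisting of the generic characters that it contains. Their weights are the lattice points of a rational polyhedron.
\end{theorem}

\begin{proof}
The first equality in~\eqref{eq:order} holds because $\NP(\gamma)$ is the Newton polytope of $\check F_\gamma$. The second is Theorem~\ref{T:duality}. By Theorem~\ref{T:intro-val}, an element satisfies $\nu_{w_i}\ge a_i$ exactly when every character in its expansion does. By~\eqref{eq:order}, this amounts to finitely many integral linear inequalities on the weight.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:intro-boundary}]
By \cite[Lemma~1.1]{FW}, the algebra $\uca(\Delta)$ consists of the $z\in\ucaloc(\Delta)$ with $\nu_{e_v}(z)\ge0$ for every frozen $v$. Apply Theorem~\ref{T:orders}, noting that $e_vB(\Delta)^T=\ep_v$.
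\end{proof}

\subsection{Comparison with supported weights}

Assume now that the Jacobian algebra of the whole ice quiver with potential is finite-dimensional. Over this algebra, let $G(\Delta,W)$ be the set of weights whose general cokernel vanishes at all frozen vertices. In \cite{FW}, a \emph{cluster model} is one for which $G(\Delta,W)$ indexes a generic basis of $\uca(\Delta)$.

For a frozen vertex $v$, let $Q^v$ be the full subquiver on $\Delta_\mu\cup\{v\}$, and let $J^v$ be the Jacobian algebra of $(Q^v,W|_{Q^v})$. By \cite[Lemmas~1.5 and~1.11]{FW}, we have $\g\in G(\Delta,W)$ exactly when, for every frozen $v$, a general $J^v$-cokernel of weight $(\gamma,\g(v))$ vanishes at $v$.

Apply the complex in the proof of Lemma~\ref{L:standard} over $J^v$, with $L=S_v$ and $X$ a $J$-module. Its outer terms vanish, and $d^1$ is induced by a map $d_v\in\IHom(\ep_v)$ of injective $J$-modules. Thus
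\begin{equation}\label{eq:boundary-ext} \Ext^1_{J^v}(X,S_v)=\Hom_J(X,\Ker d_v). \end{equation}
The entries of $d_v$ come from the terms of $W|_{Q^v}$ passing once through $v$. These terms do not affect the characters $C(\g)$.

\begin{proposition}\label{P:supported}
We have $G(\Delta,W)\subseteq\mc C$. Moreover:
\begin{enumerate}
\item if every $d_v$ is general, each lattice point of $\mc C$ has a positive multiple in $G(\Delta,W)$;
\item if every $(Q^v,W|_{Q^v})$ is a lattice QP, then $G(\Delta,W)=\mc C\cap\Z^{\Delta_0}$, so $(\Delta,W)$ is a polyhedral cluster model.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M'$ be a general $J^v$-cokernel of weight $(\gamma,0)$, and let $R$ be the submodule generated by $M'_v$. Then $M'/R=M_\gamma$. The presentation has no summand $P_v$, so $\Hom(M',S_v)=\Ext^1(M',S_v)=0$. Hence $\Hom(R,S_v)=\Ext^1_{J^v}(M_\gamma,S_v)$. The dimension of this space is the number of elements of $M'_v$ needed to generate $R$. A general cokernel of weight $(\gamma,\g(v))$ vanishes at $v$ exactly when $\g(v)$ is at least this number. By~\eqref{eq:boundary-ext},
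\[ \g\in G(\Delta,W)\quad\Longleftrightarrow\quad\g(v)\ge\hom(\gamma,\Ker d_v)\ \text{ for every frozen }v. \]
For each quotient $N$ of $M_\gamma$, we have $\hom(M_\gamma,\Ker d_v)\ge\hom(N,\Ker d_v)\ge\ep_v(N)$. So $G(\Delta,W)\subseteq\mc C$ by~\eqref{eq:order}. If $d_v$ is general, then $\hom(a\gamma,\Ker d_v)=af_{\ep_v}(-\gamma)$ for sufficiently divisible $a$, by Theorem~\ref{T:Fei}. This proves (1).

The argument for (2) parallels the theta function extension theorem of \cite{CMMM}. Let $\g\in\mc C\cap\Z^{\Delta_0}$. Choose an ice quiver $\Delta'$ of full row rank with mutable part $Q^v$, and a weight $\g'$ with mutable part $(\gamma,\g(v))$. In the seed of $\Delta'$, put $z=\x^{\g'}\check F_\gamma(\y)$. The conditions of Lemma~\ref{L:criterion} at $u\ne v$ are those satisfied by $C(\g)$. The conditions at $v$ are vacuous, because $\ep_v\cdot d\le\g(v)$ for all $d\in\NP(\gamma)$. Hence $z\in\ucaloc(\Delta')$. By Theorem~\ref{T:intro-val} and Lemma~\ref{L:minimal}, the generic Newton polytope of weight $(\gamma,\g(v))$ lies in the hyperplane $d(v)=0$. Thus the general $J^v$-cokernel vanishes at $v$.
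\end{proof}

\begin{example}
Let $\Delta$ have mutable vertices $1,2$, a frozen vertex $v$, and arrows
\[ a_1,a_2,a_3:1\to2,\qquad b:2\to v,\qquad c:v\to1. \]
Take $W=a_1bc$. Every sequence of mutations at $1$ and $2$ gives an oriented cycle with multiplicities $3,p,q$ satisfying $p^2+q^2+1=3pq$. Indeed, up to interchanging $p$ and $q$, a mutation replaces $q$ by $3p-q=(p^2+1)/q>0$. So $v$ never becomes a source or a sink, and \cite[Theorem~7.3]{FW} does not apply.

The quiver $Q$ is acyclic, and mutation at $v$ makes $Q^v$ acyclic with zero potential. Both therefore have reddening sequences and give lattice QPs. Here $\ep_v=(-1,1)$, and $E_{\ep_v}=\Ker(I_2\to I_1)$ has submodules of dimensions $(0,0)$, $(0,1)$, $(1,1)$ and $(2,1)$. By Theorem~\ref{T:intro-boundary} and Proposition~\ref{P:supported}, $(\Delta,W)$ is a polyhedral cluster model with cone
\[ \g(v)\ge0,\qquad\g(v)+\g(2)\ge0,\qquad\g(v)+2\g(1)+\g(2)\ge0. \]
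\end{example}

\end{document}
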